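\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{setting}{Setting}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\IE}{\mathbb E}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pX}{\boldsymbol X}
\newcommand{\pZ}{\boldsymbol Z}
\newcommand{\px}{\boldsymbol x}
\newcommand{\gn}{\hat g_n}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bayesian Operator Learning: A Short Proof of\\ Posterior Mean Convergence for Gaussian Priors}
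\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reinhardt and Zech recently proved a concentration inequality for the posterior mean when a nonlinear operator between Hilbert spaces is learned from random evaluations in white noise under a Gaussian prior. We give a short, self-contained proof of their theorem, for all of its parameters and all three deviation regimes. One covariance computation shows that the posterior mean solves the normal equations of ridge regression. Testing these equations once bounds the error in terms of three sums of squares, whose tails follow from scalar exponential moments. No truncation, matrix inversion, or vector- or operator-valued concentration inequality is needed. The argument also removes the logarithmic factor, and the loss due to growing basis functions, from the rate in expectation.
\end{abstract}

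\tableofcontents

\section{Introduction}
Solution operators of partial differential equations map between function spaces, and often they are accessible only through noisy samples. A Bayesian way to recover such an operator is to put a Gaussian prior on it and to report the posterior mean. Reinhardt and Zech \cite{RZ} showed that this estimator converges at an algebraic rate if the coefficients of the operator decay algebraically. A proof of such a result has to
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{it:1} identify the posterior mean,
\item\label{it:2} show that the random design determines the $L^2$-norm well enough, and
\item\label{it:3} control the noise and the approximation error.
\end{enumerate}
In \cite[Appendices B.1--B.3]{RZ}, task \ref{it:1} is solved by a limit of finite-dimensional Gaussian integrals. Tasks \ref{it:2} and \ref{it:3} are solved by bounding the entries of an infinite linear system one by one, splitting the sums into heads and tails, and expanding the inverse in a Neumann series. We show that each task can be done in a few lines.

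\subsection{Outline and Contributions}
The data are $Z_i=g_0(X_i)+E_i$, $i=1,\dots,n$, with i.i.d.\ design points $X_i$ in a compact set $K$ and independent white noises $E_i$. The prior is diagonal in a continuous orthonormal basis $(\psi_j)_{j\in\IN}$ of $L^2(K)$, with standard deviations $\kappa_j$. The following statement summarizes Theorem \ref{th:main} and Corollary \ref{cor:exp}.

\begin{theorem}[Informal]
Let $\rho\ge0$, $q>1/2$, $r>1+2\rho$, let $g_0$ be continuous, and suppose that
\[
\nrm{\psi_j}_\infty\lesssim j^\rho,\qquad |\ip{g_0}{\psi_j}_{L^2(K)}|\lesssim j^{-q},\qquad \kappa_j\simeq j^{-r}.
\]
Then the posterior mean $\gn$ exists and satisfies the concentration inequality of \cite[Theorem 3.3]{RZ}. Moreover,
\[
\IE\,\nrm{\gn-g_0}_{L^2(K)}^2\lesssim n^{-\frac{2\min\{q,r\}-1}{2r}}.
\]
\end{theorem}

The rate in \cite[Corollary 3.5]{RZ} has an additional factor $\log(n)^2$, and $\min\{q,r-2\rho\}$ in place of $\min\{q,r\}$.

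Three observations keep the proof short. First, only the normal equations for $\gn$ are needed, not their solution, and they express that two Gaussian objects are uncorrelated. Second, the entries of the empirical Gram matrix enter only through one weighted sum of squares. Jensen's inequality controls this sum regardless of the dependence between the entries, and it controls the noise in the same way. Third, the approximation error can be left in the empirical norm, where it is an average of nonnegative scalars. The crudest bound on its supremum norm then suffices, and there is no case distinction in $q$.

Section \ref{sec:problem} sets up the model and Section \ref{sec:analysis} states the results. The proofs are in Appendix \ref{app:proofs}. They use no result of \cite{RZ}. Beyond basic probability, we use only Hoeffding's lemma and the equivalence of shifted Gaussian product measures, both stated in Section \ref{sec:notation}.

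\subsection{Existing Results}
\paragraph*{Bayesian Learning}
The model and the concentration inequality \eqref{eq:main} are due to \cite{RZ}, and we know of no other proof of this inequality. That paper also applies Hoeffding's inequality to the Gram entries, followed by a union bound. Its head--tail argument goes back to the work of de Hoop, Kovachki, Nelsen and Stuart \cite{dHKNS} on diagonal linear operators. For scalar outputs, Yang, Bhattacharya and Pati \cite{YBP} and Rosa \cite{Rosa} study Gaussian process posteriors with random design through ridge regression. The rates in \cite{Rosa} have no logarithmic loss.

\paragraph*{Kernel Methods}
Comparing a ridge estimator with its population counterpart, on an event where the regularized empirical and population norms are comparable, is a standard strategy; see \cite{SZ,CDV,HKZ}. We take it from there, together with the norm $\nrm{\cdot}_\lambda$ and the weights $s_j$ below, which appear in the same form in \cite{YBP}. Testing against the error is the ``basic inequality'' of penalized least squares \cite{vdG}.

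Closest to our argument is the analysis of Fischer and Steinwart \cite{FS} for targets outside the reproducing kernel Hilbert space, extended to vector-valued outputs in \cite{LMMG}. It rests on Bernstein inequalities for operators and for Hilbert space valued variables, which we replace by scalar estimates. These works assume noise with values in the output space, and a sample size that is large in terms of the confidence level, so they do not contain \eqref{eq:main}. Mourtada and Rosasco \cite{MR} avoid matrix concentration by exchangeability; their bound is in expectation and for a well-specified model.

\paragraph*{Scalar Concentration}
Lemma \ref{lem:squares} is folklore. It combines the convexity argument behind the triangle inequality for Orlicz norms with the Gaussian linearization of a square; see \cite[Chapter 2]{Wai}. Our contribution is the reduction of the theorem to these elementary tools.

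\subsection{Notation and Standard Facts}\label{sec:notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n$, $j$ and $\delta$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The Kronecker symbol is $\delta_{j\ell}$. We use the following two facts.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{F:hoeff} \emph{Hoeffding's lemma} \cite{Hoe}. If $\bar Y$ is the average of $n$ independent random variables with values in $[-a,a]$, then $\IE\, e^{\theta(\bar Y-\IE\bar Y)}\le e^{\theta^2a^2/(2n)}$ for all $\theta\in\IR$.
\item\label{F:CM} \emph{Cameron--Martin} \cite[Section 2.4]{Bog}. The product measures $\bigotimes_k\N(a_k,1)$ with $(a_k)_k\in\ell^2$ all have the same null sets.
\end{enumerate}

\section{Problem Formulation}\label{sec:problem}
Let $\X$ and $\Y$ be separable real Hilbert spaces and let $\IP_X$ be a Borel probability measure on $\X$ with compact support $K$. We equip the separable Banach space $C^0(K)\coloneqq C^0(K,\Y)$ with the supremum norm $\nrm{\cdot}_\infty$. The symbols $\ip{\cdot}{\cdot}$ and $\nrm{\cdot}$ without index refer to $L^2(K)\coloneqq L^2(K,\IP_X;\Y)$.

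\subsection{Measurement Model}
Fix an orthonormal basis $(\eta_k)_k$ of $\Y$. For $g\in C^0(K)$, observing $Z_i=g(X_i)+E_i$ with white noise $E_i$ means observing the coordinates
\begin{equation}\label{eq:model}
Z_{ik}=\ip{g(X_i)}{\eta_k}_\Y+\xi_{ik},\qquad i=1,\dots,n,
\end{equation}
where the $X_i\sim\IP_X$ and $\xi_{ik}\sim\N(0,1)$ are all independent. We write $\pX=(X_i)_i$, $\pZ=(Z_{ik})_{i,k}$, and $\IP_g$, $\IE_g$ for probability and expectation in this model. In \cite{RZ}, the sequence $(Z_{ik})_k$ is viewed as an element of a weighted $\ell^2$-space. The coordinates generate the Borel $\sigma$-algebra of that space, so the experiment is the same.

For $y\in\Y$, the series
\[
E_i(y)\coloneqq\sum_k\xi_{ik}\ip{y}{\eta_k}_\Y\sim\N(0,\nrm{y}_\Y^2),\qquad
Z_i(y)\coloneqq\sum_kZ_{ik}\ip{y}{\eta_k}_\Y=\ip{g(X_i)}{y}_\Y+E_i(y)
\]
converge almost surely and in mean square. Conditionally on $\pX$, the same holds if $y$ is a function of $\pX$. We set $Z_i(y)=0$ where the series diverges. The empirical inner product and seminorm are
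\[
\ip{v}{v'}_n\coloneqq\frac1n\sum_{i=1}^n\ip{v(X_i)}{v'(X_i)}_\Y,\qquad \nrm{v}_n^2\coloneqq\ip{v}{v}_n .
\]

\subsection{Prior and Posterior Distribution}
\begin{setting}\label{set:1}
Let $g_0\in C^0(K)$. Let $(\psi_j)_{j\in\IN}\subset C^0(K)$ be an orthonormal basis of $L^2(K)$, put $\omega_j\coloneqq\nrm{\psi_j}_\infty\ge1$, and let $\kappa_j>0$ satisfy $\sum_j\kappa_j\omega_j<\infty$. The prior is the law of
\[
G=\sum_{j\in\IN}G_j\psi_j,\qquad G_j\sim\N(0,\kappa_j^2)\text{ independent}.
\]
The Bayesian model is \eqref{eq:model} with $g=G$, where $G$ is independent of $\pX$ and the $\xi_{ik}$.
\end{setting}

Since $\IE\sum_j|G_j|\omega_j<\infty$, the series converges almost surely in $C^0(K)$, and $\IE\nrm{G}_\infty<\infty$. As $C^0(K)$ is Polish, the posterior exists as a regular conditional distribution of $G$ given $(\pX,\pZ)$ \cite[Section 8.3]{Kle}. Its mean exists almost surely as a Bochner integral and equals
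\[
\gn=\gn(\pX,\pZ)\coloneqq\IE[G\mid\pX,\pZ]\in C^0(K).
\]
Our results hold for every Borel version of $\gn$, in particular for the one used in \cite{RZ}.

For $v\in L^2(K)$ write $v_j\coloneqq\ip{v}{\psi_j}$. The Cameron--Martin space of the prior is
\[
H\coloneqq\Big\{v\in C^0(K):\sum_j\kappa_j^{-2}v_j^2<\infty\Big\}.
\]

\section{Posterior Analysis for the Gaussian Model}\label{sec:analysis}
Throughout, we fix $n\in\IN$ and put
\[
\lambda_j\coloneqq\frac1{n\kappa_j^2},\qquad s_j\coloneqq\frac1{1+\lambda_j},\qquad w_j\coloneqq\frac1n\sum_{i=1}^nE_i(\psi_j(X_i)).
\]
Given $\pX$, the variable $w_j$ is centered Gaussian with variance $\nrm{\psi_j}_n^2/n\le\omega_j^2/n$. In particular, $\IE w_j^2=1/n$.

\subsection{Posterior Mean Estimator}
The next lemma contains all we need to know about $\gn$. It is proved in Appendix \ref{app:normal}.

\begin{lemma}[Normal equations]\label{lem:normal}
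In Setting \ref{set:1}, $\IP_{g_0}$-almost surely, $\gn\in H$ and
\begin{equation}\label{eq:normal}
\ip{\gn}{\psi_j}_n+\lambda_j\hat g_{n,j}=\ip{g_0}{\psi_j}_n+w_j\qquad\text{for all }j\in\IN.
\end{equation}
\end{lemma}

From these equations we derive, in Appendix \ref{app:error}, an error bound that requires no particular decay rates.

\begin{proposition}[Error bound]\label{prop:error}
In Setting \ref{set:1}, define the finite quantities
\[
L\coloneqq\sum_js_j\omega_j^2,\quad b^2\coloneqq\sum_j(1-s_j)g_{0,j}^2,\quad
M\coloneqq(1+\sqrt L)(1+\nrm{g_0}_\infty),\quad\Gamma\coloneqq1+n\max_j\kappa_j^2 .
\]
Then
\begin{align}
\IP_{g_0}(\nrm{\gn-g_0}\ge\delta)&\le3e^{-n\delta^2/(144M^2)}+2e^{-n/(16L^2)}&&\text{for }\delta\ge12b,\label{eq:small}\\
\IP_{g_0}(\nrm{\gn-g_0}\ge\delta)&\le3e^{-n\delta^2/(36\Gamma^2M^2)}&&\text{for }\delta\ge6\Gamma b,\label{eq:large}\\
\IE_{g_0}\nrm{\gn-g_0}^2&\le24b^2+\frac{12}n\sum_js_j+24\Gamma^2M^2e^{-n/(16L^2)}.\label{eq:mean}
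\end{align}
\end{proposition}

\subsection{Convergence Rates}
Inserting algebraic decay gives \cite[Theorem 3.3]{RZ}, which is \eqref{eq:main} below, and the sharper bound \eqref{eq:sharp}. The computation is in Appendix \ref{app:main}.

\begin{theorem}\label{th:main}
In Setting \ref{set:1}, let $\rho\ge0$, $q>1/2$, $r>1+2\rho$ and
\begin{equation}\label{eq:decay}
\omega_j\lesssim j^\rho,\qquad|g_{0,j}|\lesssim j^{-q},\qquad\kappa_j\simeq j^{-r}.
\end{equation}
(These conditions imply $\sum_j\kappa_j\omega_j<\infty$.) Put
\[
\delta_n\coloneqq\max\{1,\log n\}\,n^{-\frac{2\min\{q,r-2\rho\}-1}{4r}}.
\]
There is $C>0$, depending only on $q,r,\rho$, $\nrm{g_0}_\infty$ and the constants in \eqref{eq:decay}, such that for all $n\in\IN$ and $\delta\ge\delta_n$
\begin{equation}\label{eq:main}
\IP_{g_0}\big(\nrm{\gn-g_0}^2\ge\delta^2\big)\le
\begin{cases}
C\exp\big(-C^{-1}n^{(2r-4\rho-1)/(2r)}\delta^2\big),&\delta\le n^{-1/(4r)},\\[.5ex]
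C\exp\big(-C^{-1}n^{(2r-4\rho-2)/(2r)}\big),&n^{-1/(4r)}\le\delta\le n^{3/2},\\[.5ex]
C\exp\big(-C^{-1}n^{-(2r+2\rho+1)/r}\delta^2\big),&\delta\ge n^{3/2}.
\end{cases}
\end{equation}
Moreover, for all $n\in\IN$ and $\delta\ge Cn^{-(2\min\{q,r\}-1)/(4r)}$,
\begin{equation}\label{eq:sharp}
\IP_{g_0}\big(\nrm{\gn-g_0}^2\ge\delta^2\big)\le3\exp\big(-C^{-1}n^{(2r-2\rho-1)/(2r)}\delta^2\big)+2\exp\big(-C^{-1}n^{(2r-4\rho-2)/(2r)}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exp}
Under the assumptions of Theorem \ref{th:main}, with a constant $C$ depending on the same quantities, for all $n\in\IN$
\[
\IE_{g_0}\nrm{\gn-g_0}^2\le Cn^{-\frac{2\min\{q,r\}-1}{2r}}\le C\delta_n^2 .
\]
\end{corollary}
\begin{proof}
Insert the estimates \eqref{eq:sums} of Appendix \ref{app:main} into \eqref{eq:mean}. The first two terms have the stated order. The third decays faster than any power of $n$, since $\Gamma^2M^2\lesssim n^3$ and $n/L^2\gtrsim n^{1-(1+2\rho)/r}$ with $r>1+2\rho$.
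\end{proof}

\begin{remark}
Let $\rho=0$ and $r=q>1$. On the hyperrectangle $\{g_0:|g_{0,j}|\le j^{-q}\text{ for all }j\}$ the norms $\nrm{g_0}_\infty$ are uniformly bounded, so Corollary \ref{cor:exp} holds uniformly. It matches the lower bound in \cite[Theorem 3.11(ii)]{RZ}. Hence the posterior mean is minimax optimal there up to a constant factor.
\end{remark}

\section{Conclusion and Outlook}
The convergence theorem of \cite{RZ} follows from one covariance computation, one test of the normal equations, and scalar tail bounds. Its three regimes correspond to the two terms in \eqref{eq:small} and to \eqref{eq:large}. We do not claim that the tail exponents or the condition $r>1+2\rho$ are optimal. Gaussianity of the prior is essential in Lemma \ref{lem:normal}, so other priors would need a different argument.

\section*{LLM Usage Declaration}
This manuscript, including its proofs, was written by a large language model.

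\appendix
\section{Proofs of Section \ref{sec:analysis}}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:normal}}\label{app:normal}
Let $\beta_j\coloneqq\frac1n\sum_iZ_i(\psi_j(X_i))$, a Borel function of the data. In the Bayesian model, consider
\[
U_j\coloneqq\ip{G}{\psi_j}_n+\lambda_jG_j-\beta_j=\lambda_jG_j-w_j .
\]
Given $\pX$, the variables $U_j$ and $Z_{ik}$ are centered and jointly Gaussian, with
\[
\Cov(U_j,Z_{ik}\mid\pX)=\Big(\lambda_j\kappa_j^2-\frac1n\Big)\ip{\psi_j(X_i)}{\eta_k}_\Y=0 .
\]
So $U_j$ is independent of $\pZ$ given $\pX$, and $\IE[U_j\mid\pX,\pZ]=0$. For fixed $\pX$, the functional $v\mapsto\ip{v}{\psi_j}_n+\lambda_jv_j$ is bounded and linear on $C^0(K)$. Therefore
\[
\ip{\gn}{\psi_j}_n+\lambda_j\hat g_{n,j}=\beta_j\qquad\text{for all }j\in\IN,
\]
outside a set $A$ of data that is null in the Bayesian model. By Fubini's theorem, for almost every $\px$ there is a $g$ with $\IP_g(A\mid\pX=\px)=0$. By \ref{F:CM}, the same then holds with $g_0$ in place of $g$, so $\IP_{g_0}(A)=0$. Under $\IP_{g_0}$ we have $\beta_j=\ip{g_0}{\psi_j}_n+w_j$, which gives \eqref{eq:normal}.

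Finally, \eqref{eq:normal} implies $|\hat g_{n,j}|/\kappa_j\le n\kappa_j(\omega_j\nrm{\gn-g_0}_\infty+|w_j|)$. This is almost surely square summable, because $\sum_j\kappa_j^2\omega_j^2<\infty$ and $\IE w_j^2=1/n$. Thus $\gn\in H$.\qed

\subsection{Sums of Squares}
\begin{lemma}\label{lem:squares}
Let $(\zeta_k)_k$ be countably many real random variables, not necessarily independent, with $\IE e^{\theta\zeta_k}\le e^{\theta^2\sigma_k^2/2}$ for all $\theta\in\IR$. Suppose $\sigma_k>0$ and $\sigma^2\coloneqq\sum_k\sigma_k^2<\infty$. Then $\IP(\sum_k\zeta_k^2\ge4\sigma^2t)\le2e^{-t}$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $N\sim\N(0,1)$ be independent of the $\zeta_k$. Jensen's inequality with weights $\sigma_k^2/\sigma^2$ gives
\[
\IE\exp\Big(\frac{\sum_k\zeta_k^2}{4\sigma^2}\Big)
\le\sum_k\frac{\sigma_k^2}{\sigma^2}\,\IE\exp\Big(\frac{\zeta_k^2}{4\sigma_k^2}\Big)
=\sum_k\frac{\sigma_k^2}{\sigma^2}\,\IE\exp\Big(\frac{N\zeta_k}{\sqrt2\,\sigma_k}\Big)
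\le\IE e^{N^2/4}=\sqrt2 .
\]
Now apply Markov's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:error}}\label{app:error}
We write $\IP=\IP_{g_0}$ and $\IE=\IE_{g_0}$. For $v\in H$ define
\[
\nrm{v}_\lambda^2\coloneqq\nrm{v}^2+\sum_j\lambda_jv_j^2=\sum_j\frac{v_j^2}{s_j},\qquad
\nrm{v}_{\lambda,n}^2\coloneqq\nrm{v}_n^2+\sum_j\lambda_jv_j^2 .
\]
We have $L<\infty$ since $s_j\le n\kappa_j^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:sup}
\sum_j|v_j|\omega_j\le\sqrt L\,\nrm{v}_\lambda .
\end{equation}
So the expansion of $v$ converges absolutely and uniformly on $K$. Its sum is $v$, because both are continuous and $\IP_X$ has support $K$. This justifies the termwise operations below.

\medskip\noindent{\bf Step 1 (comparison of norms).} Put
\[
D^2\coloneqq\sum_{j,\ell}s_js_\ell\big(\ip{\psi_j}{\psi_\ell}_n-\delta_{j\ell}\big)^2 .
\]
For every $v\in H$, Cauchy--Schwarz over the pairs $(j,\ell)$ gives
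\[
\nrm{v}_\lambda^2-\nrm{v}_{\lambda,n}^2=\sum_{j,\ell}v_jv_\ell\big(\delta_{j\ell}-\ip{\psi_j}{\psi_\ell}_n\big)\le D\nrm{v}_\lambda^2 .
\]
Also $\nrm{v}^2\le(\Gamma-1)\sum_j\lambda_jv_j^2$, whatever the design. Hence
\begin{equation}\label{eq:gamma}
\nrm{v}_\lambda^2\le\gamma\nrm{v}_{\lambda,n}^2\quad\text{for all }v\in H,\qquad\text{where }\gamma\coloneqq\begin{cases}\min\{2,\Gamma\},&D\le1/2,\\ \Gamma,&D>1/2.\end{cases}
\end{equation}
The entry $\ip{\psi_j}{\psi_\ell}_n$ is an average of $n$ independent variables with mean $\delta_{j\ell}$, bounded by $\omega_j\omega_\ell$. By \ref{F:hoeff}, Lemma \ref{lem:squares} applies to $D^2$ with $\sigma^2=\sum_{j,\ell}s_js_\ell\omega_j^2\omega_\ell^2/n=L^2/n$. Thus
\begin{equation}\label{eq:D}
\IP(D>1/2)\le2e^{-n/(16L^2)} .
\end{equation}

\medskip\noindent{\bf Step 2 (testing the normal equations).} Let
\[
f\coloneqq\sum_js_jg_{0,j}\psi_j\in H,\qquad u\coloneqq g_0-f,\qquad h\coloneqq\gn-f\in H .
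\]
We have $\nrm{f}_\lambda^2=\sum_js_jg_{0,j}^2\le\nrm{g_0}_\infty^2$ and $\lambda_js_j=1-s_j$. With \eqref{eq:sup}, this gives
\begin{equation}\label{eq:u}
\nrm{u}_\infty\le M,\qquad\nrm{u}^2+\sum_j\lambda_jf_j^2=b^2 .
\end{equation}
Define
\[
B^2\coloneqq\nrm{u}_n^2+\sum_j\lambda_jf_j^2,\qquad W^2\coloneqq\sum_js_jw_j^2 .
\]
Subtract $\ip{f}{\psi_j}_n+\lambda_jf_j$ from \eqref{eq:normal}, multiply by $h_j$, and sum over $j$. By Cauchy--Schwarz and \eqref{eq:gamma},
\[
\nrm{h}_{\lambda,n}^2=\ip{u}{h}_n-\sum_j\lambda_jf_jh_j+\sum_jw_jh_j
\le B\nrm{h}_{\lambda,n}+W\nrm{h}_\lambda\le(B+\sqrt\gamma\,W)\nrm{h}_{\lambda,n}.
\]
Therefore $\nrm{h}\le\sqrt\gamma\,\nrm{h}_{\lambda,n}\le\gamma(B+W)$. Since $\nrm{u}\le b$ and $\gamma\ge1$,
\begin{equation}\label{eq:key}
\nrm{\gn-g_0}\le\gamma S,\qquad S\coloneqq b+B+W .
\end{equation}

\medskip\noindent{\bf Step 3 (tail bounds).} Let $t>0$. Lemma \ref{lem:squares} applies to $W^2$ with $\sigma^2=L/n$, so
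\[
\IP\big(W\ge2\sqrt{Lt/n}\big)\le2e^{-t}.
\]
The variables $\nrm{u(X_i)}_\Y^2/M^2$ are independent and lie in $[0,1]$, where $e^y\le1+2y$. Hence $\IE\exp(n\nrm{u}_n^2/M^2)\le\exp(2n\nrm{u}^2/M^2)$. By \eqref{eq:u} and Markov's inequality,
\[
\IP\big(B^2\ge2b^2+M^2t/n\big)\le e^{-t}.
\]
As $\sqrt L\le M$, we get $\IP(S\ge3b+3M\sqrt{t/n})\le3e^{-t}$. Choosing $t=n\delta^2/(36M^2)$ shows
\[
\IP(S\ge\delta)\le3e^{-n\delta^2/(36M^2)}\qquad\text{for }\delta\ge6b .
\]
By \eqref{eq:key}, this bound at $\delta/2$ together with \eqref{eq:D} gives \eqref{eq:small}. At $\delta/\Gamma$ it gives \eqref{eq:large}.

\medskip\noindent{\bf Step 4 (expectation).} We have $S^2\le3(b^2+B^2+W^2)$, $\IE B^2=b^2$ and $\IE W^2=\frac1n\sum_js_j$. Moreover $\IE[S^2\mid\pX]\le12M^2$, because $b\le M$, $B^2\le2M^2$ and $\IE[W^2\mid\pX]\le L/n\le M^2$. Since $D$ depends only on $\pX$, \eqref{eq:key} yields
\[
\IE\nrm{\gn-g_0}^2\le4\,\IE S^2+12\,\Gamma^2M^2\,\IP(D>1/2).
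\]
Together with \eqref{eq:D}, this gives \eqref{eq:mean}.\qed

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}
Put $m\coloneqq n^{1/(2r)}\ge1$ and $p\coloneqq\min\{q,r\}>1/2$. All constants below depend only on the quantities listed in the theorem.

\medskip\noindent{\bf Step 1 (size of the parameters).} We have $\lambda_j\simeq(j/m)^{2r}$, $s_j\le\min\{1,\lambda_j^{-1}\}$ and $1-s_j\le\min\{1,\lambda_j\}$. For $a\in\{0,\rho\}$ it follows that
\[
\sum_js_jj^{2a}\lesssim\sum_{j\le m}j^{2a}+m^{2r}\sum_{j>m}j^{2a-2r}\lesssim m^{1+2a},\qquad
b^2\lesssim\sum_{j\le m}(j/m)^{2p}j^{-2p}+\sum_{j>m}j^{-2p}\lesssim m^{1-2p}.
\]
Thus
\begin{equation}\label{eq:sums}
b^2\lesssim m^{1-2p},\qquad\frac1n\sum_js_j\lesssim m^{1-2r},\qquad L\le M^2\lesssim m^{1+2\rho},\qquad\Gamma\lesssim n .
\end{equation}
Inserting this into \eqref{eq:small} proves \eqref{eq:sharp}.

\medskip\noindent{\bf Step 2 (first two regimes).} In both regimes, the exponent in \eqref{eq:main} is $-T/C$ with
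\[
T\coloneqq\min\big\{nm^{-1-4\rho}\delta^2,\ nm^{-2-4\rho}\big\}.
\]
By \eqref{eq:sums}, $n\delta^2/M^2\gtrsim T$ and $n/L^2\gtrsim T$. Since $\delta_n\ge m^{1/2-p}\log n$, there is $n_0$ such that $\delta_n\ge12b$ for $n\ge n_0$. For these $n$ the claim follows from \eqref{eq:small}. For $n<n_0$ we have $T\le n_0$, and the claimed bound exceeds $1$ once $C$ is large.

\medskip\noindent{\bf Step 3 (third regime).} Here the exponent in \eqref{eq:main} is $-T'/C$ with $T'\coloneqq n^{-2}m^{-2-4\rho}\delta^2$. By \eqref{eq:sums}, $n\delta^2/(\Gamma^2M^2)\gtrsim T'$, so \eqref{eq:large} gives the claim if $\delta\ge6\Gamma b$. Otherwise $\delta\lesssim n$ and $T'\lesssim1$, and the claimed bound again exceeds $1$ once $C$ is large.\qed

\end{document}
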